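\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\dra{\dashrightarrow}
\def\ord{\mathrm{ord}}

\title[Transcendental points and wandering hypersurfaces]{Arithmetic degrees of transcendental points and wandering hypersurfaces in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we study the Kawaguchi--Silverman conjecture for a dominant rational self-map $f$ of a variety of arbitrary dimension $d$ in characteristic $0$. We consider Zariski dense orbits whose points have transcendence degree at least $d-1$. We prove that their arithmetic degree is $\lambda_1(f)$ if $f$ is birational, if $f$ is an endomorphism, or if at most one of the ratios $\lambda_i(f)/\lambda_{i-1}(f)$ equals $1$. The main ingredient is geometric: from a wandering hypersurface whose degrees grow more slowly than $\lambda_1(f)^n$, we construct an invariant fibration by means of jet differentials and unit equations.
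\end{abstract}
\maketitle

\section*{Introduction}
Let $\mathbf k$ be a universal domain of characteristic $0$, such as $\C$, and let $f:X\dra X$ be a dominant rational self-map of a normal projective variety of dimension $d\geq2$ over $\mathbf k$. Given an ample divisor $A$, the \emph{dynamical degrees} and the \emph{multipliers} of $f$ are
\[\lambda_i(f):=\lim_{n\to\infty}\big((f^{n*}A)^i\cdot A^{d-i}\big)^{1/n},\qquad \mu_i(f):=\lambda_i(f)/\lambda_{i-1}(f),\]
the intersection numbers being computed on the graph of $f^n$. One has $\mu_1\geq\dots\geq\mu_d$, and we put $\mu_{d+1}:=0$.

Let $X_f(\mathbf k)$ be the set of points $x$ such that $f$ is defined at every $f^n(x)$. For such a point, Luo and Song \cite{LS} define $\overline\alpha(f,x)$ and $\underline\alpha(f,x)$ as the upper and lower limits of $\max\{h(f^n(x)),1\}^{1/n}$. Here $h$ is a Moriwaki height \cite{Mor} over a finitely generated field of definition of $(X,f,x)$. They show that these numbers are intrinsic and at most $\lambda_1(f)$. The Kawaguchi--Silverman conjecture \cite{KS}, as extended in \cite{LS}, predicts that the two limits have a common value $\alpha(f,x)$, equal to $\lambda_1(f)$ when the orbit of $x$ is Zariski dense.

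Fix a finitely generated field $K\subset\mathbf k$ over which $(X,f)$ is defined. The \emph{transcendence degree} of $x$ is the dimension of the smallest $K$-subvariety containing $x$. By \cite[Theorem 0.4]{LS}, we have $\alpha(f,x)=\lambda_1(f)$ if $f$ is an endomorphism and $x$ has transcendence degree $d$. We pass from endomorphisms to rational maps, and from $d$ to $d-1$.

A \emph{factor} of $f$ is a dominant rational map $\pi:X\dra Y$ with geometrically irreducible generic fiber, together with $g:Y\dra Y$ such that $\pi\circ f=g\circ\pi$. We allow $Y=X$. We call the factor \emph{neutral} if
\[\dim Y\geq3\quad\text{and}\quad\lambda_1(g)=\lambda_2(g)=\dots=\lambda_{\dim Y}(g)=\lambda_1(f)>1.\]

\begin{theo}[\S\ref{Sec_arith}]\label{thm_main}
Let $x\in X_f(\mathbf k)$. If $x$ has transcendence degree $d$, then $\alpha(f,x)=\lambda_1(f)$.

Suppose instead that every $f^n(x)$ has transcendence degree $d-1$, and that the orbit of $x$ is Zariski dense. If $f$ is an endomorphism, or if $f$ has no neutral factor, then $\alpha(f,x)=\lambda_1(f)$. In particular, this equality holds in each of the following cases:
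\begin{enumerate}
\item[\textnormal{(a)}] $f$ is birational;
\item[\textnormal{(b)}] $\lambda_1(f)$ is not an integer dividing $\lambda_d(f)$;
\item[\textnormal{(c)}] $\mu_i(f)=1$ for at most one index $i$.
\end{enumerate}
\end{theo}

Case (c) contains all cohomologically hyperbolic maps, in every dimension. On threefolds, the only maps not covered satisfy $\lambda_1=\lambda_2=\lambda_3>1$.

The theorem rests on a geometric statement. A prime divisor $Z\subset X$ is \emph{wandering} if its successive strict images $Z_n:=f^n(Z)$ are pairwise distinct prime divisors. Put $e_n:=\big((f^n|_Z)^*A\cdot (A|_Z)^{d-2}\big)$.

\begin{theo}[\S\ref{subsec_end}]\label{thm_geom}
Let $\mathbf k=\C$, and let $Z$ be a wandering prime divisor. Then $\lim e_n^{1/n}=\lambda_1(f)$, or else $f$ has a factor $(Y,g)$ which is not dominated by $Z$ and satisfies one of the following:
\begin{enumerate}
\item[\textnormal{(i)}] $Y$ is a curve and $\deg g=\lambda_1(f)>1$;
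\item[\textnormal{(ii)}] $(Y,g)$ is neutral.
\end{enumerate}
If $f$ is an endomorphism, case \textnormal{(ii)} can be omitted.
\end{theo}

Case (i) occurs, for instance for $f(y,z)=(y^2,z^3)$ and $Z=\{z=2\}$. We do not know whether case (ii) can always be omitted. We also do not treat smaller transcendence degrees. Already for $d=2$, transcendence degree $d-2$ contains the original conjecture for rational surface maps over $\overline\Q$.

\subsection*{Comparison with previous works}
The starting point of this paper is \cite{LS}, where a canonical height is used to treat endomorphisms. For rational maps over function fields with uncountable constant field, Matsuzawa, Sano and Shibata \cite{MSS} construct points of maximal geometric height growth from very general curves. Over $\overline\Q$, Matsuzawa and Xie \cite{MX} find points with $\alpha(f,x)\geq\lambda_1(f)-\varepsilon$. These results allow the point to be chosen. For a prescribed orbit, Matsuzawa \cite{Mat} shows that $\alpha(f,x)$ is one of the $\mu_i(f)$ if the orbit is generic; see \cite{SXY} for endomorphisms. Our task is to exclude $\mu_2(f)$ when it is smaller than $\mu_1(f)$.

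As in \cite{Mat,MX}, we begin with Xie's recursive inequalities \cite{Xie}. The other main tools are Demailly's jet differentials \cite{Dem} and the Brownawell--Masser inequality \cite{BM}. The auxiliary function in Proposition \ref{prop_codim2} is in the spirit of estimates for greatest common divisors such as \cite{CZ}. The last step of our induction uses the eigenclass of Boucksom, Favre and Jonsson \cite{BFJ} and Bogomolov's method \cite{Bog}.

\subsection*{Organization of the paper}
In Section \ref{Sec_growth}, we describe the degree growth of a wandering hypersurface. In Section \ref{Sec_count}, we show that a slowly growing hypersurface has small intersection with subsets of codimension two and with certain divisors in its grand orbit. In Section \ref{Sec_fib}, we use functions supported on these divisors to construct fibrations and prove Theorem \ref{thm_geom}. In Section \ref{Sec_arith}, we deduce Theorem \ref{thm_main}.

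\section{Degree growth of wandering hypersurfaces}\label{Sec_growth}
Until Section \ref{Sec_arith} we work over $\C$. After resolving singularities, we assume that $X$ is smooth and $A$ is very ample. We write
\[\lambda:=\lambda_1(f),\qquad A_n:=f^{n*}A,\qquad D_i(n):=(A_n^i\cdot A^{d-i}).\]
The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Divisors on birational models}
A \emph{b-divisor} is a $\Q$-Cartier divisor on some birational model, identified with its pull-backs. We write $P\leq Q$ if $Q-P$ is pseudo-effective. Siu's inequality \cite[Theorem 2.2.15]{Laz} says that, for nef $P,Q$ in dimension $e$, the difference $P-Q$ is big if $(P^e)>e(P^{e-1}\cdot Q)$. For nef $P,R_j$ and nef and big $Q$, its extension in \cite[\S3.4]{Dang} gives
\[(P^i\cdot R_{i+1}\cdots R_d)(Q^d)\leq C(P^i\cdot Q^{d-i})(Q^i\cdot R_{i+1}\cdots R_d),\]
where $C$ depends only on $d$. Applying this successively with $P=A_{t_i}$ and $Q=A_{t_{i+1}}$, we get
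\begin{equation}\label{eq_mixed}
(A_{t_1}\cdots A_{t_d})\leq C\prod_{i=1}^dD_i(t_i-t_{i+1})=e^{o(t_1)}\prod_{i=1}^d\mu_i^{t_i}
\end{equation}
for $t_1\geq\dots\geq t_d\geq t_{d+1}=0$.

By \cite[Theorem 3.6]{Xie}, for $0<\epsilon<1$ the class $A_{2m}+(\mu_l\mu_{l+1})^mA-(\epsilon\mu_l)^mA_m$ is big for all large $m$. Let $r$ be rational with $\mu_{l+1}<r<\mu_l$. Taking a rational $\tau\geq0$ close to $(\mu_l\mu_{l+1}/r)^m$, we see that for large $m$,
\begin{equation}\label{eq_rec}
(A_{2m}-r^mA_m)-\tau(A_m-r^mA)\quad\text{is big.}
\end{equation}

\begin{lemm}\label{lem_dom}
There is an integer $c_0$ such that, for every $n$ and every prime divisor $E\subset X$, the b-divisor $c_0D_1(n)A-A_n$ is $\Q$-linearly equivalent to an effective one which does not contain $E$.
\end{lemm}
\begin{proof}
The push-forward $G$ of $A_n$ to $X$ is effective of degree $D_1(n)$. The pseudo-effective classes of degree $1$ form a compact set, so $c_0D_1(n)A-G$ is ample for a uniform $c_0$. By the negativity lemma, $G-A_n$ is effective and exceptional.
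\end{proof}

\subsection{Slow hypersurfaces}
Let $Z$ be wandering and put $x_n:=f^n|_Z$. Since the $Z_n$ are distinct, $x_n^*G$ is effective for large $n$ whenever $G$ is a fixed effective b-divisor. We use this fact constantly. Lemma \ref{lem_dom} gives $1\leq e_n\leq CD_1(n)$ and $e_{n+1}\leq Ce_n$. We call $Z$ \emph{slow} if $\liminf e_n^{1/n}<\lambda$. By Siu's inequality, replacing $Z$ by some $Z_n$ only changes the sequence $(e_n)$ by a shift and a bounded factor.

Let $p\geq1$ be the largest integer with $\mu_{p+1}=\mu_2$.

\begin{lemm}\label{lem_expand}
Let $r\in(\mu_{p+2},\mu_2)$ be rational. There are an integer $m$ and a hypersurface $\cB\subset X$, outside which $f$ is an \'etale morphism, such that the following holds after replacing $Z$ by some $Z_n$. No $Z_n$ lies in $\cB$, and on a very general linear section $\Lambda\subset Z$ of dimension $p$,
\begin{equation}\label{eq_expand}
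A_i\leq Cr^{i-t}A_t\qquad(0\leq i\leq t).
\end{equation}
Moreover, there is a closed subset $\Lambda_0\subsetneq\Lambda$ such that \eqref{eq_expand} holds, with the same $C$, on each subvariety of $\Lambda$ whose generic point $\eta$ satisfies $\eta\notin\Lambda_0$ and $x_i(\eta)\notin\cB$ for $0\leq i\leq t+m$. In particular, $e_i\leq Cr^{i-t}e_t$.
\end{lemm}
\begin{proof}
For large $m$ we have $D_{p+1}(m)>(p+1)r^mD_p(m)$. By Siu's inequality, $A_m-r^mA$ is then big on a very general linear section $\Lambda'\subset X$ of dimension $p+1$. It is therefore $\Q$-effective on $Z_n\cap\Lambda'$ for large $n$.

Choose effective representatives of \eqref{eq_rec}, with $l=p+1$, and of $cA-A_1$. Let $\cB$ contain their images in $X$, and the loci over which the models carrying them are not isomorphic to $X$. After replacing $Z$, the class $A_m-r^mA$ has an effective representative on $\Lambda=Z\cap\Lambda'$. Let $\Lambda_0$ be its support.

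By induction, $A_{(j+1)m}-r^mA_{jm}$ has an effective representative on $\Lambda$ supported in $\Lambda_0\cup\bigcup_{i<j}x_{im}^{-1}(\cB)$. Also, $cA_i-A_{i+1}$ has one supported in $x_i^{-1}(\cB)$. Rounding $i$ down and $t$ up to multiples of $m$ gives both assertions.
\end{proof}

We may take $\cB$ to be the zero set of a section $s$ of a multiple of $A$. Replacing $s$ by a power, we assume that
\begin{equation}\label{eq_Df}
s\cdot Df\ \text{ and }\ s\cdot(Df)^{-1}\ \text{ are regular on the graph of }f.
\end{equation}

\begin{lemm}\label{lem_slow}
If $Z$ is slow, there is $\sigma$ with $\max\{1,\mu_2\}<\sigma<\lambda$ such that
\begin{equation}\label{eq_slow}
(A_{n+k}\cdot\Gamma)\leq C\sigma^k(A_n\cdot\Gamma)
\end{equation}
for all large $n$, all $k\geq0$, and all products $\Gamma$ of $d-2$ nef b-divisors on $Z$.
\end{lemm}
\begin{proof}
Lemma \ref{lem_expand} gives $\liminf e_n^{1/n}\geq\mu_2$. Choose a rational $\sigma$ strictly between this lower limit and $\lambda$, and apply \eqref{eq_rec} with $l=1$ and $r=\sigma$. Suppose that $(A_{n+m}\cdot\Gamma)>\sigma^m(A_n\cdot\Gamma)$ for one large $n$. Then $(A_{n+(j+1)m}\cdot\Gamma)\geq\sigma^m(A_{n+jm}\cdot\Gamma)$ for all $j$. We have $(A_t\cdot\Gamma)\leq C_\Gamma e_t$ by Siu's inequality, and $e_{t+1}\leq Ce_t$. Hence $\liminf e_t^{1/t}\geq\sigma$, a contradiction. Together with $A_{n+1}\leq cA_n$, this gives \eqref{eq_slow}.
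\end{proof}

\begin{lemm}\label{lem_top}
If $Z$ is slow, then $v_n:=\big((x_n^*A)^{d-1}\big)$ satisfies $v_{n+1}/v_n\to\lambda_d/\lambda$. In particular, $\lambda_d\geq\lambda$.
\end{lemm}
\begin{proof}
For $0\leq i\leq d-2$, let $\Sigma$ be a very general complete intersection surface of class $A_1^i\cdot A^{d-2-i}$. Fix a nonprincipal ultrafilter. On each smooth model of $\Sigma$, let $\zeta$ be the limit of the classes of the strict transforms of $Z_n\cap\Sigma$, normalized to have $A$-degree $1$. These curves are distinct and $A$ is big, so the limit exists and is nef. By \eqref{eq_slow}, $(\zeta\cdot A_k)\leq C\sigma^k$.

Put $\zeta_k:=A_k/(A_k\cdot A)_\Sigma$. Since $(A_k\cdot A)_\Sigma\geq cD_1(k)$, we have $-(\zeta-\zeta_k)^2\leq2(\zeta\cdot\zeta_k)\to0$. The class $\zeta-\zeta_k$ is orthogonal to $A$, so the Hodge index theorem gives $(A_1\cdot\zeta_k)\to(A_1\cdot\zeta)$. The ultrafilter was arbitrary. Writing $Z_n$ also for its strict transform, we obtain
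\[\lim_n\frac{(A_1^{i+1}\cdot A^{d-2-i}\cdot Z_n)}{(A_1^{i}\cdot A^{d-1-i}\cdot Z_n)}=\lim_k\frac{(A_1^{i+1}\cdot A^{d-2-i}\cdot A_k)}{(A_1^{i}\cdot A^{d-1-i}\cdot A_k)}.\]
The product over $i$ reads $\lim v_{n+1}/v_n=\lim\lambda_dD_1(k-1)/D_1(k)=\lambda_d/\lambda$. The last assertion follows from $v_n\geq1$.
\end{proof}

\section{Intersections along the orbit}\label{Sec_count}
In this section, $Z$ is slow and $\mu_2>1$. Fix rational numbers
\[\max\{1,\mu_{p+2}\}<\rho<r<\mu_2,\]
and let $m,\cB,\Lambda,\sigma$ be as in Lemmas \ref{lem_expand} and \ref{lem_slow}.

Degrees of divisors on $X$, and on the normalization of $Z$, are taken with respect to $A$. The degree of a rational function is that of its polar divisor. For a subset $S\subset X$, put
\[N_n(S):=\sum_{x_n(\eta_H)\in S}\deg H,\]
where $H$ runs over the prime divisors of the normalization of $Z$ and $\eta_H$ is the generic point of $H$. For a fixed hypersurface $S$, we have $N_n(S)=O(e_n)$.

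\subsection{Subsets of codimension two}
We need the following form of Demailly's theorem \cite[\S2]{Dem}. Let $X'$ be smooth and projective, and let $F$ be a $\Q$-divisor with $K_{X'}+F$ ample. Then for some positive integers $k,l,q$, the bundle $E^{GG}_{k,l}(X')\otimes\cO(qF)$ of twisted Green--Griffiths jet differentials has a nonzero section.

\begin{prop}\label{prop_codim2}
There is a constant $M$ such that, for every closed subset $W\subset X$ of codimension at least $2$, we have $N_n(W)\leq Me_n$ for infinitely many $n$.
\end{prop}
\begin{proof}
A very general linear projection gives a transcendence basis $y_1,\dots,y_{d-1},z$ of $\C(X)$ such that $y\circ x_n$ is a transcendence basis of $\C(Z)$ for each $n$. Let $\partial_1,\dots,\partial_{d-1}$ be the dual derivations of $\C(Z)$, which depend on $n$. By Cramer's rule, $\deg\partial_iu\leq C(\deg u+e_n)$.

Let $\mathbb K$ be the ultrapower of $\C(Z)$ along a nonprincipal ultrafilter, to which ``almost all $n$'' will refer. The sequence $(x_n)$ embeds $\C(X)$ in $\mathbb K$, and the $\partial_i$ act on $\mathbb K$. Put
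\[F_j:=\C(X)(\partial^Iz:|I|\leq j)\subset\mathbb K.\]
Then $\partial_iF_j\subset F_{j+1}$, and each element of $F_j$ is represented by functions of degree $O(e_n)$.

\textbf{Case 1:} $F_j$ is algebraic over $F_{j-1}$ for some $j\geq1$. Then $F_j$ is stable under the $\partial_i$. By localizing, we find a finitely generated $\C$-algebra $R$ with fraction field $F_j$ which contains the $y_i$, is stable under the $\partial_i$, and defines a flat morphism $\mathrm{Spec}\,R\to X$. For almost all $n$, representatives of its generators define a homomorphism $R\to\C(Z)$ which lifts $x_n$ and commutes with the $\partial_i$. Let $\Pi_n$ be the sum of the polar divisors of the generators and the ramification divisor of $y\circ x_n$. Then $\deg\Pi_n\leq M_0e_n$, with $M_0$ independent of $W$.

Let $W'\subset\mathrm{Spec}\,R$ be the preimage of $W$. Choose a constant linear combination $\partial$ of the $\partial_i$ which is generically transversal to each hypersurface contained in $\overline{y(W)}$. Let $R_k$ be the space of polynomials of degree at most $k$ in the generators. It has dimension at least $ck^{\dim R}$, and $\partial R_k\subset R_{k+C}$. Since $W'$ has codimension at least $2$, the equations
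\[\partial^iQ|_{W'}=0\qquad(0\leq i<k)\]
impose $O(k^{\dim R-1})$ linear conditions on $Q\in R_k$. For large $k$ they have a solution $Q\neq0$.

For almost all $n$, the image $Q_n\in\C(Z)$ is nonzero, and $\deg Q_n\leq k\deg\Pi_n$. Let $H\not\subset\Pi_n$ be counted by $N_n(W)$. Then $y\circ x_n$ is \'etale at $\eta_H$, so $\partial$ is regular and transversal to $H$ there. Hence $\ord_HQ_n\geq k$. This gives $N_n(W)\leq2\deg\Pi_n\leq2M_0e_n$.

\textbf{Case 2:} each $F_j/F_{j-1}$ is transcendental. We claim that a nonzero rational jet differential on $X$ has nonzero pull-back by $x_n$ for almost all $n$. Such a differential is a polynomial over $\C(X)$ in the jet variables $y',z',y'',z'',\dots$. Pulling back substitutes
\[z^{(j)}\longmapsto\sum_{|I|=j}\binom jI(\partial^Iz)(y')^I+\big(\text{an element of }F_{j-1}[y',y'',\dots]\big).\]
A nonzero derivation of $F_j$ over $F_{j-1}$, extended by zero on the jet variables, does not kill this expression. So the expression is transcendental over $F_{j-1}(y',y'',\dots)$. The images of $z',z'',\dots$ are thus algebraically independent over $\C(X)(y',y'',\dots)$, which proves the claim.

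Let $X'$ be a resolution of the blow-up of $W$. Choose an ample $\Q$-divisor $A'$ on $X'$ with $A-A'$ big, and apply Demailly's theorem with $F=A'-K_{X'}$. On a resolution $\widetilde Z$ of $Z$ we get, for almost all $n$, a nonzero section of $E^{GG}_{k,l}(\widetilde Z)\otimes x_n^*\cO(qF)$ outside a subset of codimension $2$. The first factor is a fixed vector bundle, so $\deg x_n^*F$ is bounded below. As $K_{X'/X}$ is effective and its support contains the preimage of $W$,
\[N_n(W)\leq\deg x_n^*K_{X'/X}\leq\deg x_n^*(A-K_X)+O(1)\leq M_0e_n+O(1),\]
with $M_0$ independent of $W$. Since $e_n\to\infty$, we are done.
\end{proof}

\subsection{Divisors in the grand orbit}
The map $f$ acts on the divisorial valuations of $\C(X)$, taken up to scaling, with finite nonempty fibers. We call a prime divisor $E\subset X$ \emph{good} if
\begin{itemize}
\item $E$ and all its iterated images and iterated preimages are prime divisors of $X$ not contained in $\cB$;
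\item some iterated image of $E$ is one of the $Z_n$.
\end{itemize}
Preimages of good divisors are good. If $E$ is good, Siu's inequality and \eqref{eq_slow} give
\begin{equation}\label{eq_good}
A_j\leq C_E\,\sigma^jA\quad\text{on }E\qquad(j\geq0).
\end{equation}

\begin{lemm}\label{lem_vanish}
Let $T$ be a normal projective variety of dimension $e$, and let $H$ be a reduced divisor on $T$. Let $L$ be a nef $\Q$-Cartier divisor, $B$ a base point free divisor, and $\xi:\cO_T\to\cO_T(B)$ a derivation transversal to $H$ at its generic points. Let $L_0$ be a nef b-divisor such that $L-L_0$ has an effective representative containing no component of $H$. If
\[(L_0^e)>e\,\big(H\cdot(L+B)^{e-1}\big),\]
then $L_0$ is $\Q$-linearly equivalent to an effective b-divisor with multiplicity at least $1$ along each component of $H$.
\end{lemm}
\begin{proof}
For divisible $N$, the sections of $NL_0$ embed into $H^0(T,NL)$ without changing their orders along $H$. If $u\in H^0(T,NL)$ vanishes to order at least $j$ along $H$, then $\xi^ju|_H$ is a well-defined section of $(NL+jB)|_H$. It is zero exactly when $u$ vanishes to order at least $j+1$. So vanishing to order $N$ imposes at most
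\[N\,h^0\big(H,N(L+B)\big)=\frac{N^e}{(e-1)!}\big(H\cdot(L+B)^{e-1}\big)+o(N^e)\]
conditions, whereas $h^0(NL_0)=N^e(L_0^e)/e!+o(N^e)$.
\end{proof}

We will construct $\xi$ on a variety whose normalization is $T$. This suffices, since derivations extend to the normalization in characteristic $0$ \cite{Sei}.

\begin{prop}\label{prop_good}
Let $E$ be good and let $\delta>0$. There is a closed subset $W\subsetneq E$ such that $N_t(E\setminus W)\leq\delta e_t$ for all large $t$.
\end{prop}
\begin{proof}
We may assume that $\delta<1$ is rational. We will choose a small rational $\epsilon>0$, and then a large integer $k$. Fix $\eta\in(0,1)$ so small that
\[\sigma^\eta\max\{1,\mu_{p+2}\}<\rho\quad\text{and}\quad\sigma<\lambda^{1-\eta}.\]
Put $j:=\lfloor\eta k\rfloor$, $a:=\rho^k$, $b:=1/(c_0D_1(k-j))$, and
\[L_0:=aA+\epsilon A_k+bA_{2k},\qquad L:=aA+\epsilon A_k+A_{k+j}.\]
Let $X'$ be a smooth model on which $f,\dots,f^{2k}$ are morphisms. Let $\widetilde E\subset X'$ be the sum of the prime divisors mapped onto $E$ by $f^k$. By Lemma \ref{lem_dom}, $L-L_0=(f^{k+j})^*(A-bA_{k-j})$ has an effective representative containing no component of $\widetilde E$. Let $V\subset X$ be a very general linear section of codimension $p-1$, and let $V'\subset X'$ be its preimage under $f^k$. By Bertini's theorem, $V'$ is irreducible of dimension $e:=d-p+1\geq2$.

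\textbf{Step 1:} We show that $L_0-\widetilde E$ is $\Q$-effective on $V'$ for large $k$.

Let $T$ be the normalization of the image of $V'$ under $(\mathrm{id},f,\dots,f^{k+j})$. Take a vector field on $V$, twisted by a fixed multiple of $A$, which is generically transversal to $E\cap V$. Transport it to the other coordinates by $(Df)^{\pm1}$ and multiply by $\prod_{i<k+j}s\circ f^i$. By \eqref{eq_Df}, we obtain a derivation $\cO_T\to\cO_T(B)$, where $B=c\sum_{i\leq k+j}A_i$ and $c$ is independent of $k$. Since $E$ is good, it is generically transversal to $\widetilde E\cap V'$. By Lemma \ref{lem_vanish}, it remains to prove that
\begin{equation}\label{eq_count}
(A_k^{p-1}\cdot L_0^e)>e\,\big(\widetilde E\cdot A_k^{p-1}\cdot(L+B)^{e-1}\big).
\end{equation}

On a general member of $|A_{2k}|$, Siu's inequality gives $A_{2k}\leq C\frac{D_2(k)}{D_1(k)}A_k$. Hence
\[D_{p+1}(2k)\leq e^{o(k)}\mu_2^{kp}\,(A_{2k}\cdot A_k^p\cdot A^{e-2}).\]
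Since $\lambda_{p+1}=\lambda\mu_2^p$, the left side of \eqref{eq_count} is at least
\[\epsilon\,a^{e-2}b\,(A_{2k}\cdot A_k^p\cdot A^{e-2})\geq e^{o(k)}\lambda^j\cdot a^{e-2}\lambda^k\mu_2^{kp}.\]

Up to a polynomial factor in $k$, the right side is bounded by the largest of the terms
\[a^{e-1-q}\big(\widetilde E\cdot A_k^{p-1}\cdot A_{t_1}\cdots A_{t_q}\cdot A^{e-1-q}\big),\qquad 0\leq q<e,\quad t_i\leq k+j.\]
By \eqref{eq_good}, we may replace each $t_i>k$ by $k$ at the cost of a factor $C\sigma^j$. We then use $\widetilde E\leq CA_k$ and \eqref{eq_mixed} to bound the term by
\[e^{o(k)}\sigma^{jq}a^{e-1-q}\prod_{i=1}^{p+q}\max\{1,\mu_i\}^k.\]
By the choice of $\rho$ and $\eta$, this bound is largest for $q=1$, when it equals $e^{o(k)}\sigma^j\cdot a^{e-2}\lambda^k\mu_2^{kp}$. As $\sigma<\lambda$, inequality \eqref{eq_count} holds for large $k$.

\textbf{Step 2:} We bound the intersection with $E$ against the class $\Gamma:=A_t^{p-1}\cdot A^{d-1-p}$ on $Z$.

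Since $E$ is good, we can choose $W\subsetneq E$ such that $f^k:X'\to X$ is finite \'etale over a neighborhood of $E\setminus W$, and such that every point of $X'$ above $E\setminus W$ stays outside $\cB$ at times $0,\dots,k+m$. Let $H_t$ be the sum of the prime divisors counted by $N_t(E\setminus W)$, identified with its strict transform on models of $Z$.

Put $n=t-k$. The strict transforms of the $Z_n$ cut out distinct prime divisors of $V'$. For large $t$, this divisor is not contained in the effective divisor of Step 1. Therefore
\[(H_t\cdot\Gamma)\leq(x_n^*\widetilde E\cdot\Gamma)\leq(x_n^*L_0\cdot\Gamma)\leq\big(C(\rho/r)^k+\epsilon+Cb\sigma^k\big)(A_t\cdot\Gamma),\]
by \eqref{eq_expand} and \eqref{eq_slow}. We have $b\sigma^k\to0$. So if $k$ is large, then for all large $t$,
\begin{equation}\label{eq_small}
(H_t\cdot A_t^{p-1})_\Lambda\leq2\epsilon\,(A_t^p)_\Lambda.
\end{equation}

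\textbf{Step 3:} We deduce a bound for $\deg H_t$.

Enlarge $\Lambda_0$ so that it contains the singular points of $Z$ and $\Lambda$ on $\Lambda$. Remove from $H_t$ the components $H$ for which $H\cap\Lambda$ has a component in $\Lambda_0$. Their total degree is bounded. Remove also those with $x_i(\eta_H)\in\cB$ for some $i\leq t+m$. By the choice of $W$, such an index satisfies $i<t-k$. Their total degree is thus at most
\[\sum_{i<t-k}N_i(\cB)\leq C\sum_{i<t-k}e_i\leq Cr^{-k}e_t.\]
Let $H'$ be the intersection of the remaining divisor with $\Lambda$. As $\Lambda$ is very general, $H'$ is reduced and \eqref{eq_expand} holds on each of its components.

Now let $T$ be the normalization of the image of $\Lambda$ under $(x_0,\dots,x_t)$. As in Step 1, a general twisted vector field on $\Lambda$ gives a derivation $\cO_T\to\cO_T(B)$ generically transversal to $H'$, where $B=c\sum_{i\leq t}A_i$. Since $r>1$, we have $B\leq CA_t$ on each component of $H'$. By \eqref{eq_small},
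\[\big(H'\cdot(A_t+B)^{p-1}\big)\leq C\epsilon\,(A_t^p)_\Lambda,\]
with $C$ independent of $\epsilon$, $k$ and $t$. For $\epsilon$ small enough, Lemma \ref{lem_vanish} applies with $L=L_0=\frac\delta2A_t$. Intersecting with $A^{p-1}$ gives $\deg H'\leq\frac\delta2e_t$. Hence $\deg H_t\leq(\frac\delta2+Cr^{-k})e_t+O(1)$, which proves the proposition.
\end{proof}

\section{Construction of invariant fibrations}\label{Sec_fib}
\subsection{Fibrations from unit equations}
We recall the Brownawell--Masser inequality \cite{BM}. Let $u_1,\dots,u_N$ be rational functions on a smooth projective curve of genus $\gamma$, with zeros and poles in a finite set $S$. If $\sum u_i=0$ and no proper nonempty subsum vanishes, then
\begin{equation}\label{eq_BM}
\deg(u_1/u_2)\leq N^2(\#S+2\gamma).
\end{equation}

\begin{theo}\label{thm_step}
Suppose that $Z$ is slow and $\mu_2>1$. Then $f$ has a factor $(Y,g)$ with $1\leq\dim Y<d$ and $\lambda_1(g)=\lambda$ which is not dominated by $Z$. If $\dim Y\geq2$, the image of $Z_n$ is a slow wandering divisor for $g$ when $n$ is large.
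\end{theo}
\begin{proof}
\textbf{Step 1:} We construct functions whose zeros and poles are good.

Consider the finite set formed by $Z_0$, the components of $\cB$, and the prime divisors of $X$ which are images under $f$ of exceptional valuations. Let $O$ be the union of their forward orbits. Only finitely many elements of $O$ have two preimages in $O$. So for large $n$, each preimage of $Z_{n+1}$ other than $Z_n$ lies outside $O$, and is therefore good. Let $Z_n'$ be the sum of these preimages.

If $Z_n'=0$ for all large $n$, then $Z_n\dra Z_{n+1}$ has degree $\lambda_d$ and $v_n\geq c\lambda_d^n$. This contradicts Lemma \ref{lem_top}. So infinitely many $Z_n'$ are nonzero. They are defined over one finitely generated field, over which the Picard group of $X$ is finitely generated by the theorems of Mordell--Weil--N\'eron and N\'eron--Severi \cite[Chapter 6]{Lang}. We thus find nonconstant $\phi_1,\phi_2,\dots\in\C(X)$ whose divisors are combinations of pairwise disjoint finite sets of the $Z_n'$.

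A prime divisor $E$ satisfies $f^a(E)\subset Z_n'$ for at most one pair $(a,n)$, where the image is taken as a valuation. Indeed, the orbit of $E$ then first enters $\{Z_0,Z_1,\dots\}$ at time $a+1$, at $Z_{n+1}$. Hence \emph{every nontrivial monomial in the functions $f^{a*}\phi_l$ has a good zero or pole}.

\textbf{Step 2:} We remove the effect of the contracted divisors.

Fix a large integer $\kappa$. Below, $J$ is large in terms of $\kappa$, and the constants $C_0,C_1,\dots$ do not depend on $\kappa$ or $J$. We look for functions
\[\Phi=\prod_{l=1}^R\prod_{a=0}^{J-1}(f^{a*}\phi_l)^{c_{la}}\]
such that $f^{i*}\Phi$ has only good zeros and poles for $0\leq i\leq\kappa J$.

Let $E$ be a prime divisor which is not good. If all its iterated images are prime divisors of $X$, none of them is good, and $\ord_Ef^{i*}\Phi=0$. Otherwise let $F=f^u(E)$ be the first one which is contracted by $f$. Put $o_{F,l}(a):=\ord_Ff^{a*}\phi_l$ for $a\geq0$, and $o_{F,l}(a):=0$ for $a<0$. Then $\ord_Ef^{i*}\Phi$ is a multiple of $\sum c_{la}\,o_{F,l}(i-u+a)$. So it is enough to solve
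\[\sum_{l,a}c_{la}\,o_{F,l}(i+a)=0\qquad(-J<i\leq\kappa J)\]
for the finitely many contracted divisors $F$.

These are at most $C_0\kappa J$ equations in $RJ$ unknowns, with integer coefficients of absolute value at most $e^{C_0\kappa J}$. If $R$ is large in terms of $\kappa$, Siegel's lemma gives a nonzero integer solution with $|c_{la}|\leq e^J$. Then $\deg\Phi\leq e^{C_1J}$. Using $d+1$ disjoint sets of indices $l$, we obtain such functions $\Phi_0,\dots,\Phi_d$, multiplicatively independent modulo constants.

\textbf{Step 3:} We find a function which has small degree along the orbit.

Each $\Phi_i$ is a quotient of two sections of $\Delta A$, with $\Delta=O(e^{C_1J})$. We have $(k+1)^{d+1}>h^0(X,(d+1)k\Delta A)$ for some $k=O(\Delta^d)$. So the monomials in the $\Phi_i$ of partial degrees at most $k$ are linearly dependent. Choose a relation $u_1+\dots+u_N=0$ with the least number of terms, each $u_i$ being a nonzero constant times such a monomial. Put $\psi:=u_1/u_2$. Then $N$ and $\deg\psi$ are at most $e^{C_2J}$. By Step 1, $\psi$ has a good zero or pole.

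Let $G$ be the union of the zeros and poles of all $f^{i*}\Phi_l$, for $i\leq\kappa J$. It is a finite union of good divisors. By Proposition \ref{prop_good}, there is $W$ of codimension at least $2$ with $N_n(G\setminus W)\leq e_n$ for large $n$. By Proposition \ref{prop_codim2},
\[N_n(G)\leq(M+1)e_n\]
for infinitely many $n$, where $M$ does not depend on $J$. For large $n$, no proper subsum of the relation vanishes on any $Z_{n+i}$. Applying \eqref{eq_BM} on a general curve section of $Z$, we get
\begin{equation}\label{eq_psi}
\deg(\psi\circ x_{n+i})\leq e^{C_3J}e_n\qquad(0\leq i\leq\kappa J)
\end{equation}
for infinitely many $n$.

\textbf{Step 4:} We construct the factor.

Suppose that $\psi,f^*\psi,\dots,(f^{d-1})^*\psi$ are algebraically independent. Let $P$ be the pull-back of $\cO(1,\dots,1)$ under the resulting map to $(\mathbb P^1)^d$. It is nef, $(P^d)\geq1$, and $P\leq e^{C_4J}A$. By Siu's inequality, $e^{C_5J}P-A$ is big. Take a large $n$ satisfying \eqref{eq_psi} and put $t=n+\kappa J-d$. By Lemma \ref{lem_expand},
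\[c\,r^{\kappa J-d}e_n\leq e_t\leq e^{C_5J}\deg x_t^*P\leq d\,e^{(C_3+C_5)J}e_n.\]
This is impossible if $\kappa\log r>C_3+C_5$ and $J$ is large.

So there is a least $q$, with $1\leq q<d$, such that $\psi,\dots,f^{q*}\psi$ are algebraically dependent. The algebraic closure $\mathcal F$ of $\C(\psi,\dots,(f^{q-1})^*\psi)$ in $\C(X)$ satisfies $f^*\mathcal F\subset\mathcal F$. It defines a factor $\pi:X\dra Y$ of dimension $q$, and we take $Y$ smooth and projective. Since $\mathcal F/f^*\mathcal F$ is algebraic, a valuation is nontrivial on $\mathcal F$ if and only if its image under $f$ is. Now $\psi\in\mathcal F$ has a good zero or pole, so no $Z_n$ dominates $Y$.

\textbf{Step 5:} We check the remaining assertions.

Only finitely many prime divisors of $X$ have image of codimension at least $2$ in $Y$, and only finitely many map onto a given divisor. So $\pi(Z_n)$ is a wandering divisor for large $n$. Let $P$ now denote the pull-back of a very ample divisor of $Y$. The class $CA-P$ is big for large $C$, so $\pi(Z_n)$ is slow if $q\geq2$.

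Put $R_k:=(A_k\cdot A^{d-1-q}\cdot P^q)$. For fixed $k$ and large $n$, the fiber over a general point of $\pi(Z_n)$ is irreducible, on a model resolving $\pi$ and $f^k$. Apply \eqref{eq_slow} to $\Gamma=x_n^*(P^{q-1}\cdot A^{d-1-q})$. We get $R_k\leq C\sigma^kR_0$, so the relative dynamical degree $\lim R_k^{1/k}$ is less than $\lambda$. By the product formula \cite{DN}, $\lambda$ is the maximum of this number and $\lambda_1(g)$. Hence $\lambda_1(g)=\lambda$.
\end{proof}

\subsection{Fibrations from the Hodge index theorem}
\begin{lemm}\label{lem_cartier}
Suppose that $Z$ is slow, and that a smooth model of $X$ carries a nonzero nef real class $D$ with $f^*D\equiv\lambda D$ on a common higher model. Then case \textnormal{(i)} of Theorem \ref{thm_geom} holds.
\end{lemm}
\begin{proof}
We may assume that the model is $X$. Put $\langle P,Q\rangle:=(P\cdot Q\cdot A^{d-2})$. By \eqref{eq_slow}, $\lambda^k\langle D,Z_n\rangle=O(\sigma^k)$ as $k\to\infty$. So $\langle D,Z_n\rangle=0$.

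Sufficiently many $Z_n$ satisfy a numerical relation $G\equiv G'$, with $G,G'$ nonzero, effective and without common components. Then $\langle G,G\rangle\geq0$ and $\langle G,D\rangle=0$. By the Hodge index theorem, $G$ is proportional to $D$ and $\langle D,D\rangle=0$. Each connected component $G_0$ of $G$ has $\langle G_0,G_0\rangle=\langle G_0,G\rangle=0$, so it is also proportional to $D$. Using disjoint sets of the $Z_n$, we obtain three disjoint connected effective divisors with proportional classes. By \cite[Theorem 2.1]{Tot}, they are rational multiples of fibers of a morphism $\pi$ onto a curve, with connected fibers.

The fiber class $F$ satisfies $f^*F\equiv\lambda F$ and $\langle F,F\rangle=\langle F,Z_n\rangle=0$. Hence $\pi\circ f$ is constant on a general fiber, the induced self-map of the curve has degree $\lambda$, and $\pi$ contracts the $Z_n$.
\end{proof}

The next proposition excludes one possible endpoint of our induction.

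\begin{prop}\label{prop_surface}
If $Z$ is slow, $d=2$ and $\lambda_2=\lambda$, then case \textnormal{(i)} of Theorem \ref{thm_geom} holds.
\end{prop}
\begin{proof}
We use the Hilbert space $N^1(X)_{\mathbb R}\oplus\ell^2$ of \cite{BFJ}. The second summand has as orthonormal basis the total exceptional classes $E_q$, indexed by the points $q$ on or infinitely near $X$. Since $\lambda^2>\lambda_2$, by \cite[\S3]{BFJ} there is a nef class $\theta$ with
\[f^*\theta=\lambda\theta,\qquad(\theta\cdot A)=1,\qquad\|A_j-c\lambda^j\theta\|=O(\lambda^{j/2}).\]
Here $(\theta\cdot A_j)=(\lambda_2/\lambda)^j=1$. Put $c_n:=(A\cdot Z_n)$. As in Lemma \ref{lem_top}, $Z_n/c_n\to\theta$ on every model.

If $(c_n)$ has a constant subsequence, the square summable numbers $(\theta\cdot E_q)$ are rational with a common denominator. Then $\theta$ is determined on a model, and Lemma \ref{lem_cartier} applies. We assume that $c_n\to\infty$ and derive a contradiction. Let $X_j$ be the minimal model over $X$ on which $f,\dots,f^j$ are morphisms, and let $K_j$ be its canonical class.

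\textbf{Step 1:} The numbers $(K_j\cdot\theta)$ are bounded above.

Each point blown up in $X_j\to X_{j-1}$ has a nonzero integer coefficient in $A_j-\lambda A_{j-1}$, whose squared norm is $O(\lambda^j)$. So $\chi_{\mathrm{top}}(X_j)-K_j^2/4=O(\lambda^j)$. Fix an integer $N$, independent of $j$, such that $L:=NA_j$ satisfies $3L^2>\chi_{\mathrm{top}}(X_j)-K_j^2/4$. By Riemann--Roch, $\mathrm{Sym}^{2l}\Omega_{X_j}(2lL-lK_j)$ has positive Euler characteristic for large $l$. By Serre duality, either this bundle or $\mathrm{Sym}^{2l}\Omega_{X_j}(-2lL-lK_j+K_j)$ has a nonzero section.

Suppose that $(K_j\cdot\theta)>4N$. For large $l$, both twists have negative intersection with $\theta$. The genus of $Z$ is fixed and $e_n\to\infty$, so the section pulls back to zero under $x_n$ for large $n$. Thus the tangent lifts of infinitely many $Z_n$ lie on one surface in $\mathbb P(T_{X_j})$ dominating $X_j$. They are leaves of its tautological foliation. By Jouanolou's theorem \cite{Jou}, a foliation on a projective surface with infinitely many algebraic leaves has a rational first integral. So these curves have bounded degree, contradicting $c_n\to\infty$.

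\textbf{Step 2:} We derive a quadratic inequality.

Let $h$ be a generically finite morphism of smooth surfaces. If we blow up a point $q$ of the target, the minimal modification of the source which makes $h$ a morphism again has relative canonical divisor at most $h^*E_q$, coefficientwise. By induction,
\[K_{X_{jl}/X}\leq\sum_{i<j}(f^{il})^*K_{X_l/X}\]
coefficientwise. For $J\geq1$, put $\bar c_n:=\max_{i\leq J}(A_i\cdot Z_n)$. With Step 1, we obtain
\[2+(K_J\cdot Z_n)\leq C(1+J/l)\,\bar c_n\]
for all $J$ and all $n\geq n(l)$, where $C$ is independent of $l$ and $J$.

Put $w:=A_1-A$. Since $(w\cdot\theta)=0$, we have $(w\cdot A_J)=O(\lambda^{J/2})$. So $w$ is bounded for the positive definite forms $G\mapsto2(G\cdot A_J)^2/(A_J^2)-(G^2)$ on the $X_J$. Apply the Cauchy--Schwarz inequality to $w$ and $G=\sum t_nZ_n$, where $t_n\geq0$ and $n\geq n(l)$. By adjunction, $-(G^2)\leq\sum t_n^2(2+(K_J\cdot Z_n))$. Writing $w_n:=(w\cdot Z_n)$, we get
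\begin{equation}\label{eq_hodge}
\Big(\sum t_nw_n\Big)^2\leq C\lambda^{-J}\Big(\sum t_n\bar c_n\Big)^2+C(1+J/l)\sum t_n^2\bar c_n.
\end{equation}

\textbf{Step 3:} We use the integrality of $w_n$.

We have $c_{n+1}\leq c_n+w_n$ and $w_n/c_n\to0$. Also $(A_{i+1}\cdot Z_n)/(A_i\cdot Z_n)=1+w_{n+i}/c_{n+i}$. For $J=\lceil\log_\lambda c_n\rceil$, this gives $\bar c_n=c_n^{1+o(1)}$. So \eqref{eq_hodge} with a single term gives $|w_n|\leq c_n^{2/3}$ for large $n$.

Let $U$ be a large integer, and let $n_0$ be the least index with $c_n\geq U$ for all $n\geq n_0$. Then $c_{n_0}\leq2U$. For $J=\lceil4\log_\lambda U\rceil$, the preceding bound gives $\bar c_n\leq2c_n$ for $n\geq n_0$. Let $I$ be the set of $n\geq n_0$ such that
\[\max_{n_0\leq i\leq n}c_i<\min\{c_{n+1},U^2\}.\]
Then $\#I\leq U^2$, we have $w_n\geq1$ on $I$, and
\[S:=\sum_{n\in I}\frac{w_n}{c_n}\geq\sum_{n\in I}\log\frac{c_{n+1}}{c_n}\geq\log\frac U2.\]
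Taking $t_n=1/c_n$ for $n\in I$ in \eqref{eq_hodge} gives $S^2\leq C+C(1+J/l)S$. This is a contradiction if we choose first $l$, and then $U$, large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm_geom}}\label{subsec_end}
Since $e_n\leq CD_1(n)$, we may assume that $Z$ is slow. Then $\lambda>1$.

If $f$ is an endomorphism of the original normal variety, $f^*$ preserves the nef cone and has spectral radius $\lambda$. The Perron--Frobenius theorem gives a nef eigenclass for $\lambda$, and Lemma \ref{lem_cartier} gives case (i).

In general, apply Theorem \ref{thm_step} as long as possible. We reach a factor $(Y,g)$ with $\lambda_1(g)=\lambda$ which is not dominated by $Z$. If $Y$ is a curve, we are in case (i). Otherwise $g$ has a slow wandering divisor and $\mu_2(g)\leq1$. By Lemma \ref{lem_top}, $\prod_{i\geq2}\mu_i(g)\geq1$. Hence $\lambda_i(g)=\lambda$ for all $1\leq i\leq\dim Y$. If $\dim Y=2$, Proposition \ref{prop_surface} gives case (i). If $\dim Y\geq3$, the factor is neutral.\qed

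\section{Arithmetic degrees over a universal domain}\label{Sec_arith}
We first compare Moriwaki heights with geometric degrees.

\begin{lemm}\label{lem_height}
Let $V$ be a normal geometrically integral projective $K$-variety of positive dimension, with an ample divisor $A$. For an ample polarization of $L:=K(V)$, there is $c>0$ such that the naive Moriwaki height of every $u\in\mathbb P^N(L)$ satisfies
\[h(u)\geq c\,\big(u^*\cO(1)\cdot A^{\dim V-1}\big).\]
\end{lemm}
\begin{proof}
Choose a normal projective arithmetic model $B$ of $L$ which maps to a model $B_0$ of $K$ with generic fiber $V$. Let $\overline H$ be an ample hermitian line bundle on $B$, and put $e=\dim B-1$. Normalize one coordinate of $u=[u_0:\dots:u_N]$ to be $1$. All terms in the formula for the naive height \cite[\S1.2]{LS} are then nonnegative. Hence
\[h(u)\geq\sum_\Gamma\max_i\{-\ord_\Gamma u_i\}\,(\overline H|_\Gamma)^e,\]
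where $\Gamma$ runs over the prime divisors dominating $B_0$. The absolute minimum of $\overline H$ is positive, so $(\overline H|_\Gamma)^e\geq c\deg_H\Gamma_\Q$. A multiple of $H$ exceeds the pull-back of an ample divisor of $B_0$ by an ample class, so $\deg_H\Gamma_\Q\geq c\deg_A\Gamma_K$. Summing over $\Gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
All the data descend to a finitely generated field, and the existence of a neutral factor does not depend on the universal domain. So we may assume that $\mathbf k=\C$. By \cite[Theorem 0.1]{LS}, it suffices to prove $\underline\alpha(f,x)\geq\lambda_1(f)$, and we may use any field of definition and any ample polarization.

After a finite extension of $K$, the $K$-Zariski closure $Z$ of $x$ is geometrically irreducible, and $K(x)=K(Z)$. If $Z=X$, Lemma \ref{lem_height} gives $h(f^n(x))\geq cD_1(n)$, which proves the first assertion.

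Under the second hypothesis, the $Z_n$ are prime divisors. They are distinct because the orbit is dense. Lemma \ref{lem_height} gives $h(f^n(x))\geq ce_n$, so we are done unless $Z$ is slow. In that case, Theorem \ref{thm_geom} provides a factor $\pi:X\dra Y$ onto a curve, with $\deg g=\lambda_1(f)$, which contracts all the $Z_n$.

The arithmetic degrees of $x$ are invariant under $\mathrm{Aut}(\C/K)$ \cite[\S3.2]{LS}. We may therefore assume that $x$ is generic in $Z$ over a finitely generated field of definition of $\pi$. Then $\pi$ is defined at each $f^n(x)$, and
\[h\big(g^n(\pi(x))\big)\leq C\,h(f^n(x))+C.\]
The orbit of $\pi(x)$ is infinite, since each fiber contains only finitely many $Z_n$. The polarized case \cite[\S3.1]{LS} gives $\alpha(g,\pi(x))=\deg g$. Thus $\underline\alpha(f,x)\geq\lambda_1(f)$.

Finally, suppose that $(Y,g)$ is a neutral factor. Then $\lambda_1(f)>1$ is the topological degree of $g$, which divides $\lambda_d(f)$. This excludes (a) and (b). By the product formula \cite{DN}, the sequence $\lambda_i(f)$ is the max-convolution of the log-concave sequences of dynamical degrees of $g$ and relative dynamical degrees. So the multipliers of $g$ occur among those of $f$, with multiplicity. At least two of them equal $1$, which excludes (c).
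\end{proof}

\begin{rema}
\textnormal{It matters that the hypothesis on transcendence degrees concerns the whole orbit. Blow up a smooth algebraic point $y$ with dense orbit. A generic point $x$ of the exceptional divisor has transcendence degree $d-1$, and its orbit continues as that of $f(y)$. A hypothesis on $x$ alone would therefore include the conjecture for algebraic points.}
\end{rema}

\end{document}
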